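\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sos}{sos}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\tw}{tw}
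\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\role}{role}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\EX}{\mathbb{E}}
\newcommand{\HOM}{\textup{Max-Hom}}
\newcommand{\CSP}[1]{\textup{Max-}#1\textup{-CSP}}
\newcommand{\Gap}{\textup{Gap}}

\title{Converses to Pliability for Max-CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romero, Wrochna, and \v{Z}ivn\'y showed that the Sherali-Adams hierarchy gives an approximation scheme for the maximum homomorphism problem whenever the left-hand structures form a \emph{treewidth-pliable} class of bounded arity. We prove the converse, unconditionally and for all such classes of structures, both for Sherali-Adams and for the sum-of-squares hierarchy. It follows from an exact formula: the worst integrality gap of level $k$ of Sherali-Adams on a structure equals the least distortion with which that structure can be replaced by one of treewidth less than $k$.

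We then consider arbitrary polynomial-time algorithms for Max-CSPs on a class of constraint graphs. Under the Parameterised Inapproximability Hypothesis, a constant-factor approximation exists if and only if the class has bounded degeneracy, and an approximation scheme requires bounded expansion. Under a polynomial strengthening of that hypothesis, a class of bounded degree has an approximation scheme if and only if it is fractionally-treewidth-fragile. The converse for arbitrary algorithms on arbitrary classes remains open.
\end{abstract}

\section{Introduction}

Maximum constraint satisfaction problems (Max-CSPs) are hard to approximate in general, but they often become easy when the pattern of the constraints is restricted. Planar instances have a polynomial-time approximation scheme (PTAS) by Baker's technique~\cite{Baker}, and dense instances of Max-Cut have one by sampling~\cite{AKK}. Romero, Wrochna, and \v{Z}ivn\'y~\cite{RWZ} found a single condition, \emph{treewidth-pliability}, that accounts for both. This paper is about the opposite direction:

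\begin{quote}
\centering\emph{Can anything other than pliability give a PTAS?}
\end{quote}

We study the same two problems as~\cite{RWZ}. In $\CSP{r}(\Gg)$ the input is a graph from the class $\Gg$, a finite alphabet for each vertex, and non-negative reward functions on cliques of at most $r$ vertices. One maximises the total reward. In the more general problem $\HOM(\A,-)$ the input is a valued structure $\sA\in\A$ and an arbitrary valued structure $\sC$. One maximises the value of a map from $\sA$ to $\sC$, and the optimum is written $\opt(\sA,\sC)$. Throughout, an approximation algorithm only has to estimate the optimum.

Roughly, $\A$ is $\tw$-pliable if each of its members can be replaced by a structure of bounded treewidth while changing $\opt(-,\sC)$ by a factor close to $1$, for all $\sC$ at once. The main theorem of~\cite{RWZ} says that a constant level of the Sherali-Adams hierarchy then approximates the optimum to any desired accuracy. We turn this into a characterisation, and show that semidefinite programming does not enlarge the range. Write $\opt_k$ for the value of level $k$ of Sherali-Adams and $\sos_t$ for the value of level $t$ of sum-of-squares (see Section~\ref{sec:prelims}).

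\begin{theorem}\label{thm:main}
Let $\A$ be a class of structures of bounded arity. The following are equivalent:
\begin{itemize}
\item $\A$ is $\tw$-pliable;
\item for every $\eps>0$ there is a $k$ with $\opt_k(\sA,\sC)\le(1+\eps)\opt(\sA,\sC)$ for all $\sA\in\A$ and all $\sC$;
\item for every $\eps>0$ there is a $t$ with $\sos_t(\sA,\sC)\le(1+\eps)\opt(\sA,\sC)$ for all $\sA\in\A$ and all $\sC$.
\end{itemize}
\end{theorem}

\subsection{Exact integrality gaps}

Theorem~\ref{thm:main} comes from a statement about a single structure and a single level. Let $\rho_k(\sA)$ be the infimum of those $\rho$ for which some structure $\sB$ with $\tw(\sB)<k$ satisfies
\begin{equation}\label{eq:sandwich}
\opt(\sA,\sC)\ \le\ \opt(\sB,\sC)\ \le\ \rho\cdot\opt(\sA,\sC)\qquad\text{for all }\sC.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\sA$ be a non-zero structure of arity at most $r$. For all $k\ge r$ and $t\ge r/2$,
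\[
\max_{\sC}\frac{\opt_k(\sA,\sC)}{\opt(\sA,\sC)}=\rho_k(\sA)
\qquad\text{and}\qquad
\rho_{3t}(\sA)\le\sup_{\sC}\frac{\sos_t(\sA,\sC)}{\opt(\sA,\sC)}\le\rho_{2t}(\sA),
\]
where $\sC$ ranges over structures with $\opt(\sA,\sC)>0$. The infimum defining $\rho_k(\sA)$ is attained.
\end{theorem}

When only the constraint graph is prescribed, the gap is a familiar kind of parameter. Let $a_k(G)$ be the least total weight of a fractional cover of $E(G)$ by subgraphs of treewidth less than $k$. For instance, $a_2(G)$ is the fractional arboricity.

\begin{corollary}\label{cor:graphs}
Let $G$ be a graph with at least one edge and let $k\ge2$. The largest integrality gap of level $k$ of Sherali-Adams over all Max-2-CSP instances on $G$ is exactly $a_k(G)$.
\end{corollary}

\subsection{Hardness of approximation}

For classes of graphs, pliability amounts to \emph{fractional-$\tw$-fragility}. Question~9.1 of~\cite{RWZ} asks whether this property is necessary for a PTAS of any kind. Two test cases are singled out there, for which even integrality gaps were missing: classes of unbounded average degree, and 3-regular graphs of unbounded girth. The same section asks for a dichotomy for constant-factor approximation. Theorem~\ref{thm:main} supplies the integrality gaps. We also prove conditional hardness in both test cases, and a conditional constant-factor dichotomy.

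For a graph $H$ and $0<\eta<1$, let $\Gap_\eta(H)$ be the following problem. Given a relation on each edge of $H$, over an alphabet of size $N$, distinguish satisfiable instances from those in which every assignment violates at least an $\eta$ fraction of the edges. Let $e_\eta(h)$ be the infimum of all $c$ such that $\Gap_\eta(H)$ can be solved in time $O(N^c)$ for each fixed $H$ on at most $h$ vertices. Brute force gives $e_\eta(h)\le h$.

\begin{hypothesis}\label{hyp:pih}
For some $\eta>0$, the function $e_\eta$ is unbounded.
\end{hypothesis}

\begin{hypothesis}\label{hyp:poly}
For some $\eta,\gamma>0$, we have $e_\eta(h)\ge h^\gamma$ for infinitely many $h$.
\end{hypothesis}

The first is the slicewise form of the Parameterised Inapproximability Hypothesis~\cite{LRSZ}. The second is a quantitative strengthening. Uniform versions of both were derived from the Exponential Time Hypothesis~\cite{GLRSW1,GLRSW2}. That hypothesis has recently been refuted~\cite{OpenAI,MIT}, so the two statements must now be assumed in their own right. We know of no algorithm that contradicts either.

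\begin{theorem}\label{thm:degeneracy}
Assume Hypothesis~\ref{hyp:pih}. Let $\Gg$ be any class of graphs and let $r\ge2$.
\begin{enumerate}
\item $\CSP{r}(\Gg)$ has a polynomial-time constant-factor approximation if and only if $\Gg$ has bounded degeneracy.
\item If $\CSP{r}(\Gg)$ has a PTAS, then $\Gg$ has bounded expansion.
\end{enumerate}
\end{theorem}

For recursively enumerable $\Gg$, the uniform hypothesis~\cite[Conjecture~8.1]{RWZ} suffices in Theorem~\ref{thm:degeneracy}.

\begin{theorem}\label{thm:bounded}
Assume Hypothesis~\ref{hyp:poly} and let $r\ge2$. If $\CSP{r}(\Gg)$ has a PTAS, then for every $\Delta$ the subgraphs of members of $\Gg$ that have maximum degree at most $\Delta$ form a hyperfinite class. Consequently, if $\Gg$ has bounded degree, then $\CSP{r}(\Gg)$ has a PTAS if and only if $\Gg$ is fractionally-$\tw$-fragile.
\end{theorem}

If suitable members of $\Gg$ can be constructed reasonably fast, Hypothesis~\ref{hyp:poly} can be replaced by the assumption that NP has no randomised subexponential algorithms (Corollary~\ref{cor:np}).

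These results stop short of the full dichotomy. For arbitrary algorithms we do not settle graph classes of bounded expansion and unbounded degree, nor general classes of structures. Section~\ref{sec:open} describes what remains.

\subsection{Related work}

For exact solvability, Grohe~\cite{Grohe} characterised the tractable left-hand classes. Atserias, Bulatov, and Dalmau~\cite{ABD} characterised the structures solved by $k$-consistency, and Carbonnel, Romero, and \v{Z}ivn\'y~\cite{CRZ} those solved by level $k$ of Sherali-Adams. The last result covers the case of gap $1$ in Theorem~\ref{thm:exact}. These proofs pass to a core, on which the relevant self-maps are bijections. Nearly optimal self-maps need not be close to bijections, and this is the difficulty we have to overcome. Later work on pliability has extended the algorithmic side~\cite{MWZ}, and necessity is still described as a conjecture in~\cite{DL}.

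Our gap instances use the parity systems of Tseitin~\cite{Tseitin} and Cai, F\"urer, and Immerman~\cite{CFI}, with the sum-of-squares solutions of Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}. We apply them repeatedly, each time to the previous target structure. This is similar in spirit to Otto's construction of locally acyclic covers~\cite{Otto}. The linear program in Section~\ref{sec:folds} refines the dual description of pliability in~\cite[Section~2.6]{RWZ}.

Strong inapproximability of Max-2-CSP is known for dense constraint graphs~\cite{DM} and for the class of all graphs of a given degree~\cite{LM,MZ}. In those results the reduction chooses the graph, whereas ours must work on whichever graph the class provides. For exact problems this was achieved by Marx~\cite{Marx}. Gap-preserving embeddings into specially structured graphs, by means of routing, appear in~\cite{DinurMeir,BMV}. Section~\ref{sec:degeneracy} is a subsampling argument in the tradition of~\cite{BHHS}, with no dependence on the alphabet size. Section~\ref{sec:bounded} uses the idea behind the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT}.

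\subsection{Overview}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:gaps} proves Theorems~\ref{thm:main} and~\ref{thm:exact} and Corollary~\ref{cor:graphs}. Sections~\ref{sec:degeneracy} and~\ref{sec:bounded} prove Theorems~\ref{thm:degeneracy} and~\ref{thm:bounded}, and can be read independently of each other. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structures and pliability}

A \emph{signature} $\sigma$ is a finite set of symbols with positive arities. A $\sigma$-\emph{structure} $\sA$ consists of a finite domain $A$ and, for each symbol $f$ of arity $m$, a function $f^{\sA}\colon A^m\to\mathbb{Q}_{\ge0}$. Structures that are compared always have the same signature. Let $\supp(\sA)$ be the set of pairs $(f,\bx)$ with $f^\sA(\bx)>0$. We call $\sA$ \emph{non-zero} if this set is non-empty. The \emph{Gaifman graph} of $\sA$ joins two distinct elements if they occur together in a tuple of $\supp(\sA)$, and $\tw(\sA)$ is its treewidth. For $h\colon A\to C$ let
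\[
\val(h)=\sum_{(f,\bx)\in\supp(\sA)}f^\sA(\bx)\,f^\sC(h(\bx)),
\qquad \opt(\sA,\sC)=\max_h\val(h).
\]
A class $\A$ is \emph{$\tw$-pliable} if for every $\eps>0$ there is a $k$ such that each $\sA\in\A$ has a structure $\sB$ with $\tw(\sB)\le k$ and
\[
e^{-\eps}\opt(\sA,\sC)\le\opt(\sB,\sC)\le e^{\eps}\opt(\sA,\sC)\qquad\text{for all }\sC.
\]
As in~\cite{RWZ}, we identify $\CSP{r}(\Gg)$ with $\HOM(\A,-)$ for the class $\A$ of all structures of arity at most $r$ with Gaifman graph in $\Gg$. Rewards may be identically zero, so an instance on a subgraph of $G$ is also an instance on $G$.

\subsection{Relaxations}

Let $k$ be at least the maximum arity. A \emph{Sherali-Adams solution of level $k$} for $(\sA,\sC)$ gives a distribution $\lambda_X$ on maps $X\to C$ for every $X\subseteq A$ with $|X|\le k$. It is required that $\lambda_{X'}$ is the marginal of $\lambda_X$ whenever $X'\subseteq X$. Its value is
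\[
\sum_{(f,\bx)\in\supp(\sA)}f^\sA(\bx)\EX_{s\sim\lambda_{\{\bx\}}}f^\sC(s(\bx)),
\]
where $\{\bx\}$ is the set of entries of $\bx$. The largest value is $\opt_k(\sA,\sC)$.

A \emph{sum-of-squares solution of level $t$} is a Sherali-Adams solution of level $2t$ together with vectors $u_{X,s}$, for $|X|\le t$ and $s\colon X\to C$, such that
\[
\langle u_{X,s},u_{X',s'}\rangle=\Pr_{g\sim\lambda_{X\cup X'}}\big[\,g|_X=s\text{ and }g|_{X'}=s'\,\big].
\]
The largest value is $\sos_t(\sA,\sC)$. Thus $\opt\le\sos_t\le\opt_{2t}$.

\begin{fact}[{\cite[Propositions~2.5 and~3.3]{RWZ}}]\label{fact:mono}
If $\opt(\sA,\sC)\le\opt(\sB,\sC)$ for all $\sC$, then $\opt_k(\sA,\sC)\le\opt_k(\sB,\sC)$ for all $\sC$.
\end{fact}

\begin{fact}[see \cite{CRZ}]\label{fact:tw}
If $\tw(\sB)<k$, then $\opt_k(\sB,\sC)=\opt(\sB,\sC)$ for all $\sC$.
\end{fact}

\subsection{Graph classes}

A class $\Gg$ is \emph{fractionally-$\tw$-fragile}~\cite{Dvorak} if for every $\eps>0$ there is a $k$ with the following property: each $G\in\Gg$ has a random vertex set $X$ such that $\tw(G-X)\le k$ always holds and every vertex lies in $X$ with probability at most $\eps$. It is \emph{hyperfinite} if for every $\eps>0$ there is a $K$ such that each $G\in\Gg$ can be broken into components of at most $K$ vertices by deleting at most $\eps|E(G)|$ edges. It is \emph{monotone} if it is closed under subgraphs.

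\begin{fact}[{\cite[Theorems~1.2 and~1.6]{RWZ}}]\label{fact:fragile}
If $\Gg$ is fractionally-$\tw$-fragile, then $\CSP{r}(\Gg)$ has a PTAS for every $r$. Every monotone hyperfinite class is fractionally-$\tw$-fragile.
\end{fact}

The \emph{degeneracy} of a graph is the largest minimum degree of a subgraph. A class has \emph{unbounded expansion} if, for some $\ell$, its members contain as subgraphs subdivisions of graphs of arbitrarily large degeneracy, with each edge replaced by a path of at most $\ell$ edges. This is equivalent to the usual definition~\cite{NO}.

\section{Integrality gaps: proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}}\label{sec:gaps}

Fix a non-zero structure $\sA$ and an integer $k$ that is at least its maximum arity. We first use duality to find a target $\sC_0$ into which all maps that factor through small treewidth have low value. We then modify the target until every map factors in this way, without lowering the value of the relaxations.

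\subsection{Folds}\label{sec:folds}

\begin{definition}
A \emph{$k$-fold} of $\sA$ is a triple $F=(D,q,p)$. Here $D\subseteq\supp(\sA)$, and $q\colon A\to Y$ and $p\colon Y\to A$ are maps, for some finite set $Y$. We require that the graph on $Y$ joining distinct entries of $q(\bx)$, for all $(f,\bx)\in D$, has treewidth less than $k$. The \emph{load} of $F$ on $(f,\by)$ is
\[
\load_F(f,\by)=\sum_{\bx\,:\,(f,\bx)\in D,\ p(q(\bx))=\by}f^\sA(\bx).
\]
\end{definition}

Only finitely many load vectors occur. Let $\tau_k(\sA)$ be the largest $\tau$ for which some distribution $\omega$ on $k$-folds satisfies
\begin{equation}\label{eq:cover}
\EX_{F\sim\omega}\load_F(f,\by)\ \ge\ \tau f^\sA(\by)\qquad\text{for all }(f,\by)\in\supp(\sA).
\end{equation}
This is the value of a finite game with rational payoffs. It is positive, because $(D,\id,\id)$ is a $k$-fold whenever $|D|=1$.

\begin{lemma}\label{lem:duality}
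Let $\tau=\tau_k(\sA)$.
\begin{enumerate}
\item Some $\sB$ with $\tw(\sB)<k$ satisfies \eqref{eq:sandwich} with $\rho=1/\tau$.
\item There is a structure $\sC_0$ with domain $A$ such that $\id\colon A\to C_0$ has value $1$, and every $k$-fold $(D,q,p)$ satisfies
\begin{equation}\label{eq:dual}
\sum_{(f,\bx)\in D}f^\sA(\bx)\,f^{\sC_0}(p(q(\bx)))\ \le\ \tau.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be rational and finitely supported, and satisfy \eqref{eq:cover}. For $F=(D,q,p)$ in its support, define $\sB_F$ on the set $Y$ of $F$ by
\[
f^{\sB_F}(\bz)=\frac{\omega(F)}{\tau}\sum_{\bx\,:\,(f,\bx)\in D,\ q(\bx)=\bz}f^\sA(\bx).
\]
Let $\sB$ be the disjoint union of the $\sB_F$, so $\tw(\sB)<k$. Given $h\colon A\to C$, map each $\sB_F$ to $\sC$ by $h\circ p$. By \eqref{eq:cover} the resulting value is at least $\val(h)$. Conversely, composing a map from $\sB_F$ with $q$ shows that $\opt(\sB_F,\sC)\le\frac{\omega(F)}{\tau}\opt(\sA,\sC)$. Summing over $F$ proves the first part.

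By the minimax theorem there is a rational distribution $\zeta$ on $\supp(\sA)$ such that
\[
\sum_{(f,\by)}\zeta(f,\by)\,\frac{\load_F(f,\by)}{f^\sA(\by)}\le\tau\qquad\text{for all $k$-folds }F.
\]
Put $f^{\sC_0}(\by)=\zeta(f,\by)/f^\sA(\by)$ on $\supp(\sA)$, and $0$ elsewhere. This gives the second part.
\end{proof}

\subsection{Parity systems}

Let $H$ be a connected graph with $\tw(H)\ge k$. Fix $b_H\colon V(H)\to\FF$ with $\sum_vb_H(v)=1$. The \emph{parity system} of $H$ has a variable $y_e\in\FF$ for each edge, and the equation $\sum_{e\ni v}y_e=b_H(v)$ for each vertex $v$. Adding up all the equations shows that it has no solution. For $S\subseteq V(H)$, let $E_S$ be the set of edges with an end in $S$. The next lemma is essentially known~\cite{ABD,Grigoriev,Schoenebeck}. We prove it because we need the exact parameters.

\begin{lemma}\label{lem:parity}
There are distributions $\mu_S$ on $\FF^{E_S}$, for $|S|\le k$, with the following properties.
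\begin{enumerate}
\item Every $y$ in the support of $\mu_S$ satisfies the equations at all $v\in S$.
\item If $S\subseteq S'$, then $\mu_S$ is the marginal of $\mu_{S'}$.
\item If $3t\le k$, then there are vectors $u_{S,y}$, for $|S|\le t$ and $y\in\FF^{E_S}$, such that $\langle u_{S,y},u_{S',y'}\rangle$ is the probability that a sample from $\mu_{S\cup S'}$ extends both $y$ and $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Seymour and Thomas~\cite{ST}, since $\tw(H)\ge k$, we can choose a component $\beta(S)$ of $H-S$ for every $|S|\le k$ so that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.

For a vertex $o$, let $\nu_o$ be the uniform distribution on those $y\in\FF^{E(H)}$ that violate the equation at $o$ and no other. As $H$ is connected, these $y$ form a coset of the cycle space. Flipping the edges of a path from $o$ to $o'$ turns $\nu_o$ into $\nu_{o'}$. A path inside $\beta(S)$ avoids $E_S$, so the marginal of $\nu_o$ on $E_S$ is the same for all $o\in\beta(S)$. Call it $\mu_S$. The first property is clear. The second follows by choosing $o\in\beta(S')$.

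For $J\subseteq E(H)$ let $\chi_J(y)=(-1)^{\sum_{e\in J}y_e}$. If $J$ is a cut (possibly empty), then $\chi_J$ is constant on the support of each $\nu_o$. Otherwise its mean under $\nu_o$ is $0$. For pairs $\alpha=(S,J)$ with $|S|\le t$ and $J\subseteq E_S$, put
\[
M(\alpha,\alpha')=\EX_{y\sim\mu_{S\cup S'}}\chi_{J\triangle J'}(y).
\]
Call $\alpha$ and $\alpha'$ equivalent if $J\triangle J'$ is a cut. Cuts form a vector space, so this is an equivalence relation, and $M$ vanishes on inequivalent pairs. If $\alpha_0,\alpha,\alpha'$ are equivalent, we may evaluate all three entries of $M$ under a single $\nu_o$ with $o\in\beta(S_0\cup S\cup S')$. This gives $M(\alpha,\alpha')=M(\alpha,\alpha_0)M(\alpha',\alpha_0)$.

Choose a representative $\alpha_0$ in each class and orthonormal vectors $e_{\alpha_0}$. Set $w_\alpha=M(\alpha,\alpha_0)e_{\alpha_0}$ for $\alpha$ in the class of $\alpha_0$. Then $\langle w_\alpha,w_{\alpha'}\rangle=M(\alpha,\alpha')$ for all $\alpha,\alpha'$. By Fourier inversion, the vectors $u_{S,y}=2^{-|E_S|}\sum_{J\subseteq E_S}\chi_J(y)\,w_{(S,J)}$ have the required inner products.
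\end{proof}

\subsection{Twisting the target}

\begin{lemma}\label{lem:twist}
For every structure $\sC$ there are a structure $\sC^+$ and a map $\pi\colon C^+\to C$ such that:
\begin{enumerate}
\item $f^{\sC^+}(\bz)\in\{0,f^\sC(\pi(\bz))\}$ for all $f$ and $\bz$;
\item if $\pi$ is injective on $Y\subseteq C^+$, then the substructure of $\sC^+$ induced on $Y$ has treewidth less than $k$;
\item $\opt_k(\sA,\sC^+)\ge\opt_k(\sA,\sC)$, and $\sos_t(\sA,\sC^+)\ge\sos_t(\sA,\sC)$ whenever $3t\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the set of all connected subgraphs of the Gaifman graph of $\sC$ that have treewidth at least $k$. Give each $H\in\mathcal{H}$ its own parity system, with variables indexed by the pairs $(H,e)$. For $c\in C$ let $I_c$ be the set of pairs $(H,e)$ with $c\in e$. For $S\subseteq C$ let $I_S=\bigcup_{c\in S}I_c$.

The elements of $C^+$ are the pairs $(c,y)$ such that $y\in\FF^{I_c}$ satisfies the equation at $c$ of every $H\in\mathcal{H}$ containing $c$. Let $\pi(c,y)=c$. Call $(c,y)$ and $(c',y')$ \emph{compatible} if $y$ and $y'$ agree on $I_c\cap I_{c'}$. Put $f^{\sC^+}(\bz)=f^\sC(\pi(\bz))$ if the entries of $\bz$ are pairwise compatible, and $f^{\sC^+}(\bz)=0$ otherwise. The first property holds by definition.

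Suppose $\pi$ is injective on $Y$ and the substructure on $Y$ has treewidth at least $k$. Then $\pi$ maps some component of its Gaifman graph isomorphically onto a graph $H\in\mathcal{H}$. Adjacent elements of that component are compatible, so they give the same value to the variable $(H,e)$ of the edge between them. These values solve the parity system of $H$, which is impossible. This proves the second property.

For $S\subseteq C$ with $|S|\le k$, let $\mu_S$ be the product over $H\in\mathcal{H}$ of the distributions that Lemma~\ref{lem:parity} assigns to $S\cap V(H)$. It is a distribution on $\FF^{I_S}$. These distributions again have the three properties of that lemma, with tensor products as the vectors.

Let $\lambda$ be a Sherali-Adams solution for $(\sA,\sC)$ of level at most $k$. To sample from $\lambda^+_X$, draw $s\sim\lambda_X$, then draw $y\sim\mu_{s(X)}$, and output
\[
s*y\colon X\to C^+,\qquad x\mapsto\big(s(x),\,y|_{I_{s(x)}}\big).
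\]
The marginals of $\lambda^+$ are consistent because those of $\lambda$ and $\mu$ are. Any two elements in the image of $s*y$ are compatible, so $\lambda^+$ has the same value as $\lambda$.

Finally, suppose $\lambda$ is a sum-of-squares solution of level $t\le k/3$ with vectors $u_{X,s}$. The map $s*y$ determines $s$ and $y$. Assign to it the vector $u_{X,s}\otimes u_{s(X),y}$, and assign the zero vector to maps not of this form. The inner product of the vectors of $s*y$ and $s'*y'$ is a product of two factors. The first is the probability that a sample from $\lambda_{X\cup X'}$ extends $s$ and $s'$. The second is the probability that a sample from $\mu_{s(X)\cup s'(X')}$ extends $y$ and $y'$. Their product is the probability that a sample from $\lambda^+_{X\cup X'}$ extends $s*y$ and $s'*y'$, as required.
\end{proof}

One twist is not enough, because a map into $\sC^+$ can escape the parity systems by using several elements above the same $c$. However, this makes its image larger than the image of its projection, and the image cannot grow forever.

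\begin{lemma}\label{lem:tower}
There is a structure $\sC$ such that $\opt(\sA,\sC)\le\tau_k(\sA)$, $\opt_k(\sA,\sC)\ge1$, and $\sos_t(\sA,\sC)\ge1$ whenever $3t\le k$.
\end{lemma}

\begin{proof}
Let $n=|A|$. Take $\sC_0$ from Lemma~\ref{lem:duality}, put $\sC_j=\sC_{j-1}^+$ for $j=1,\dots,n$, and let $\sC=\sC_n$. The two lower bounds follow from $\opt(\sA,\sC_0)\ge1$ and Lemma~\ref{lem:twist}(3).

Let $h\colon A\to C_n$ be any map, and let $h_j\colon A\to C_j$ be its projections. Then
\[
1\le|h_0(A)|\le|h_1(A)|\le\dots\le|h_n(A)|\le n,
\]
so $|h_{j-1}(A)|=|h_j(A)|$ for some $j$. Thus the projection $C_j\to C_{j-1}$ is injective on $Y=h_j(A)$. By Lemma~\ref{lem:twist}(2), $\sC_j$ induces on $Y$ a structure of treewidth less than $k$.

Let $D$ be the set of $(f,\bx)\in\supp(\sA)$ with $f^{\sC_n}(h(\bx))>0$. By Lemma~\ref{lem:twist}(1), for these tuples
\[
f^{\sC_n}(h(\bx))=f^{\sC_j}(h_j(\bx))=f^{\sC_0}(h_0(\bx))>0.
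\]
Hence $(D,h_j,p)$ is a $k$-fold, where $p\colon Y\to C_0=A$ is the projection. Moreover, $\val(h)$ equals the left-hand side of \eqref{eq:dual} for this fold. So $\val(h)\le\tau_k(\sA)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\sB$ satisfies \eqref{eq:sandwich} and $\tw(\sB)<k$, then Facts~\ref{fact:mono} and~\ref{fact:tw} give
\[
\opt_k(\sA,\sC)\le\opt_k(\sB,\sC)=\opt(\sB,\sC)\le\rho\cdot\opt(\sA,\sC).
\]
So $\opt_k(\sA,\sC)\le\rho_k(\sA)\opt(\sA,\sC)$ for all $\sC$, and $\rho_k(\sA)\le1/\tau_k(\sA)$ by Lemma~\ref{lem:duality}(1). For the structure $\sC$ of Lemma~\ref{lem:tower} it follows that $\opt(\sA,\sC)>0$, and its gap is at least $1/\tau_k(\sA)$. Therefore
\begin{equation}\label{eq:all}
\max_\sC\frac{\opt_k(\sA,\sC)}{\opt(\sA,\sC)}=\rho_k(\sA)=\frac1{\tau_k(\sA)},
\end{equation}
and Lemma~\ref{lem:duality}(1) shows that the infimum is attained. For sum-of-squares, the upper bound follows from $\sos_t\le\opt_{2t}$. The lower bound is Lemma~\ref{lem:tower} with $k=3t$.
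\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item implies the second by~\cite[Section~3]{RWZ}. The second implies the third because $\sos_t\le\opt_{2t}$. The third gives $\rho_{3t}(\sA)\le1+\eps\le e^\eps$ for all non-zero $\sA\in\A$, by Theorem~\ref{thm:exact}. Zero structures have treewidth $0$. Hence $\A$ is $\tw$-pliable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $\sA$ have arity at most $2$ and Gaifman graph $G$. Draw a subgraph from an optimal fractional cover, with probability proportional to its weight. Let $D$ consist of the tuples that lie on an edge of this subgraph or on a single vertex. The folds $(D,\id,\id)$ show that $\tau_k(\sA)\ge1/a_k(G)$.

Conversely, let $\sA$ have one binary symbol for each edge $e$, with value $1$ on one orientation of $e$ and $0$ elsewhere. A fold $(D,q,p)$ puts load $1$ on the tuple of $e$ if this tuple is in $D$ and $p\circ q$ fixes both ends of $e$. Otherwise it puts load $0$. Since $q$ is injective on the fixed points of $p\circ q$, the loaded edges form a subgraph of treewidth less than $k$. So \eqref{eq:cover} yields a fractional cover of weight $1/\tau_k(\sA)$. Now apply \eqref{eq:all}.
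\end{proof}

\section{Unbounded degeneracy: proof of Theorem~\ref{thm:degeneracy}}\label{sec:degeneracy}

A \emph{label cover} instance $I$ on a bipartite graph $\Gamma=(U,V,E)$ without isolated vertices has an alphabet $\Sigma_x$ for each vertex $x$, and a map $\pi_{uv}\colon\Sigma_u\to\Sigma_v$ for each edge $uv$. A labelling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. The largest fraction of edges that can be satisfied is $\val(I)$.

We show that label cover embeds, with almost no loss, into every graph of large enough degeneracy. The number of labellings is far too large for a union bound. The point is that only the pattern of equalities among projected labels matters, and this pattern is described by a forest.

\begin{lemma}\label{lem:embed}
For every $\Gamma$ and $\delta>0$ there is a $d$ such that the following holds for every graph $G$ of degeneracy at least $d$. Each label cover instance $I$ on $\Gamma$ can be turned into a Max-2-CSP instance $I'$ on $G$, over the same alphabets, such that:
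\begin{itemize}
\item the rewards of $I'$ are weighted $\{0,1\}$-valued constraints, with total weight $1$;
\item $\opt(I')=1$ if $\val(I)=1$, and $\opt(I')\le\val(I)+\delta$ always.
\end{itemize}
The placement and weights of the constraints are computable from $\Gamma$, $\delta$, and $G$ alone.
\end{lemma}

\begin{proof}
Let $M\ge2$ be a constant depending on $\Gamma$ and $\delta$, to be fixed below. We may assume that $G$ has minimum degree at least $d$. Let $n=|V(G)|$.

Put each vertex into a set $T$ independently with probability $p=1/(4M)$, and give each $t\in T$ a uniformly random $\role(t)\in U$. Let $W$ be the set of vertices outside $T$ that have a neighbour in $T$ of every role. A vertex lies in $W$ with probability at least $(1-p)\big(1-|U|(1-p/|U|)^d\big)$. This is at least $1/2$ for large $d$, and then $\EX[\,|W|-M|T|\,]\ge n/4$. Fix an outcome with $|W|>M|T|$. For $w\in W$ and $u\in U$, fix a neighbour $t(w,u)\in T$ of $w$ with role $u$.

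Let $J$ be the graph on $T\times V$ that joins $(t(w,u),v)$ to $(t(w,u'),v)$, for all $w\in W$, $v\in V$, and distinct $u,u'\in N_\Gamma(v)$. It has at most $m=|U|^2|V||W|$ edges and at most $m/M$ vertices. So the number of forests in $J$ is at most
\[
\sum_{j\le m/M}\binom mj\le2^{m\,\mathrm{H}_2(1/M)},
\]
where $\mathrm{H}_2$ is the binary entropy. Choose $M$ so that this is at most $e^{\delta^2|W|}$.

For a forest $\Phi$ in $J$, taken to contain all vertices of $J$, let $g_\Phi(w,v)$ be the largest fraction of the $u\in N_\Gamma(v)$ for which the vertices $(t(w,u),v)$ lie in one component of $\Phi$. Let $\mathcal{D}$ be the distribution on $V$ proportional to degree. Draw $v(w)\sim\mathcal{D}$ independently for each $w\in W$. By Hoeffding's inequality, for fixed $\Phi$ the bound
\begin{equation}\label{eq:uniform}
\frac1{|W|}\sum_{w\in W}g_\Phi(w,v(w))\ \le\ \frac1{|W|}\sum_{w\in W}\EX_{v\sim\mathcal{D}}g_\Phi(w,v)+\delta
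\end{equation}
fails with probability at most $e^{-2\delta^2|W|}$. So we can fix the $v(w)$ such that \eqref{eq:uniform} holds for all $\Phi$. All these choices can be found by exhaustive search.

We now define $I'$. A vertex $t\in T$ has alphabet $\Sigma_{\role(t)}$, and $w\in W$ has alphabet $\Sigma_{v(w)}$. For each $u\in N_\Gamma(v(w))$, the edge between $t(w,u)$ and $w$ carries the constraint $\pi_{u\,v(w)}$ with weight $1/(|W|\deg_\Gamma v(w))$. All other edges have reward zero. A labelling that satisfies $I$ clearly gives value $1$.

Conversely, let $X$ be a labelling of $T$. Colour $(t,v)$ with $\pi_{\role(t)\,v}(X(t))$ whenever $\role(t)\in N_\Gamma(v)$. Let $\Phi$ be a maximal forest of monochromatic edges of $J$. Two adjacent vertices of $J$ have the same colour exactly when they lie in the same component of $\Phi$. So $g_\Phi(w,v)$ is the frequency of the most common label among $\pi_{uv}(X(t(w,u)))$, for $u\in N_\Gamma(v)$. Hence the best extension of $X$ to $W$ has value equal to the left-hand side of \eqref{eq:uniform}.

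For fixed $w$, label each $u\in U$ by $X(t(w,u))$ and each $v\in V$ by that most common label. This labelling of $I$ satisfies a fraction $\EX_{v\sim\mathcal{D}}g_\Phi(w,v)$ of the edges. So the right-hand side of \eqref{eq:uniform} is at most $\val(I)+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
Suppose first that $\Gg$ has degeneracy at most $d$, with $d\ge1$. Order the vertices so that each has at most $d$ later neighbours. Let each vertex that has a later neighbour choose one uniformly at random as its parent. The entries of a tuple in $\supp(\sA)$ form a clique $v_1<\dots<v_j$ with $j\le r$. Keep the tuple if $v_{i+1}$ is the parent of $v_i$ for all $i<j$. This happens with probability at least $d^{1-r}$.

The sets consisting of a vertex and its $r-1$ nearest ancestors form a tree decomposition for the kept tuples. So $\tau_r(\sA)\ge d^{1-r}$. By \eqref{eq:all}, level $r$ of Sherali-Adams is a $d^{r-1}$-approximation.

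For hardness it suffices to take $r=2$. Fix $\eta,\delta>0$. An instance of $\Gap_\eta(H)$ gives a label cover instance on the incidence graph of $H$, in which the labels of an edge are the pairs that satisfy it. Its value is $1$ or at most $1-\eta/2$. Rao's parallel repetition theorem~\cite{Rao} states that for label cover of value at most $1-\eta/2$, the value of the $m$-fold repetition is at most $2^{-\Omega(\eta^2m)}$, regardless of the alphabet size. So for some $m=m(\eta,\delta)$ we obtain an instance of value $1$ or at most $\delta$. Its alphabets have size at most $N^{2m}$, and its graph $\Gamma$ depends only on $H$ and $m$.

If $\Gg$ has unbounded degeneracy, then for each $H$ we can fix $G\in\Gg$ to which Lemma~\ref{lem:embed} applies. This reduces $\Gap_\eta(H)$ to distinguishing optimum $1$ from optimum at most $2\delta$ on $G$. For fixed $H$ the reduction takes time $N^{O(m)}$, with an exponent independent of $H$. For small $\delta$, a constant-factor approximation makes this distinction. Then $e_\eta$ is bounded for every $\eta$, contrary to Hypothesis~\ref{hyp:pih}.

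If $\Gg$ has unbounded expansion, witnessed by paths of at most $\ell$ edges, take $\delta=1/4$ and apply the lemma to a graph that has such a subdivision in a member of $\Gg$. Along each path, copy the label of one end by equality constraints, and put the original constraint on the last edge. Divide the weight of that constraint equally among the edges of the path. If the labels of the two ends violate the original constraint, then at least a $1/\ell$ share of its weight is lost. The optimum is therefore $1$ or at most $1-1/(2\ell)$, and a PTAS again makes $e_\eta$ bounded.

If $\Gg$ is recursively enumerable, then $G$ can be computed from $H$, and both reductions are fixed-parameter reductions.
\end{proof}

\section{Bounded degree: proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

Call a non-empty graph a \emph{$(\varphi,K)$-expander} if every set $S$ of at most $K$ vertices has at least $\varphi|S|$ edges leaving it. Nothing is assumed about larger sets, and the graph may be arbitrarily large compared with $K$.

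\begin{lemma}\label{lem:peel}
If a monotone class is not hyperfinite, then for some $\varphi>0$ it contains a $(\varphi,K)$-expander for every $K$.
\end{lemma}

\begin{proof}
Let $\eps$ witness the failure of hyperfiniteness and put $\varphi=\eps/2$. Given $K$, take a member $G$ without isolated vertices that cannot be broken into components of at most $K$ vertices by deleting at most $\eps|E(G)|$ edges. Repeatedly remove a set $S$ of at most $K$ vertices that has fewer than $\varphi|S|$ edges to the remaining vertices. If this exhausted $G$, it would cut at most $\varphi|V(G)|\le\eps|E(G)|$ edges. So it stops at a $(\varphi,K)$-expander.
\end{proof}

Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$. Let $P$ be the transition matrix of the walk that crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays where it is. This matrix is symmetric and positive semidefinite. For $U\subseteq V(G)$, let $P_U$ be $P$ with the rows and columns outside $U$ set to zero.

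\begin{lemma}\label{lem:walk}
Let $\ell\ge1$.
\begin{enumerate}
\item If $G$ is a $(\varphi,(\Delta+1)^\ell)$-expander, then all entries of $P^\ell$ are at most $\kappa^\ell$, where $\kappa=1-\varphi^2/(4\Delta^2)$.
\item If $|U|\ge(1-\delta)n$ and $\delta\le1/2$, then the entries of $P_U^\ell$ sum to at least $(1-\delta)^{\ell+1}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the usual Cheeger argument. Let $S$ be the ball of radius $\ell$ around a vertex $w$, so $|S|\le(\Delta+1)^\ell$. Let $f$ be supported on $S$. Applying expansion to the level sets of $f^2$, and then Cauchy--Schwarz, gives
\[
\varphi\|f\|^2\le\sum_{uv\in E(G)}|f(u)^2-f(v)^2|\le\Big(\sum_{uv\in E(G)}(f(u)-f(v))^2\Big)^{1/2}\sqrt{2\Delta}\,\|f\|.
\]
Thus $\langle f,(I-P)f\rangle=\frac1{2\Delta}\sum_{uv}(f(u)-f(v))^2\ge(1-\kappa)\|f\|^2$. So $P_S$ has norm at most $\kappa$, and $P^\ell(w,v)=P_S^\ell(w,v)\le\kappa^\ell$.

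For the second part, $\langle\one_U,P_U\one_U\rangle\ge|U|-\frac12(n-|U|)\ge(1-\delta)|U|$. Since $P_U$ is positive semidefinite, Jensen's inequality gives $\langle\one_U,P_U^\ell\one_U\rangle\ge(1-\delta)^\ell|U|$.
\end{proof}

In the reduction, each vertex of $G$ checks a few random constraints, and copies of the same variable are linked along random walks. Most links may be destroyed by violated edges, and $G$ need not be well connected on a large scale. We therefore decode a separate assignment near each vertex.

\begin{lemma}\label{lem:route}
For all $\Delta\ge\varphi>0$ and $0<\gamma\le1$ there are $\eps,c>0$ such that the following holds for every $0<\eta<1$ and all sufficiently large $h$. Let $H$ be a graph on at most $h$ vertices, and let $G$ be a $(\varphi,h^c)$-expander of maximum degree at most $\Delta$. Then $\Gap_\eta(H)$ with alphabet size $N$ reduces to $\Gap_\eps(G)$ with alphabet size at most $N^{h^\gamma}$, in time polynomial in $|V(G)|$, $h$, and $N^{h^\gamma}$.

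The reduction makes random choices that depend only on $H$, $G$, and the constants. With probability at least $2/3$, these choices make it correct on all instances.
\end{lemma}

\begin{proof}
We may assume that $H$ has no isolated vertices. We call its vertices \emph{variables}.

\medskip\noindent\emph{Parameters.}
Let $\ell=\lceil4\ln h/\ln(1/\kappa)\rceil$, so that $\kappa^\ell\le h^{-4}$. Choose $c$ with $(\Delta+1)^\ell\le h^c$ for all $h\ge2$. Choose $0<\delta\le1/2$, depending only on $\kappa$ and $\gamma$, such that
\[
\theta:=(1-\delta)^{\ell+1}\ge h^{-\gamma/3}
\]
for large $h$. Put
\[
\eps=\frac\delta{2\Delta},\qquad s=\Big\lceil\frac{\ln(4/\theta)}\eta\Big\rceil,\qquad b=\Big\lceil\frac{512s}{\theta^2}\Big\rceil,\qquad L=\frac{160(2\ell+1)s^2b}\delta.
\]
Then $2s+L=O(h^{2\gamma/3}\log^4h)$, which is at most $h^\gamma$ for large $h$. For each variable $i$ let $p_i=\deg_H(i)/(2|E(H)|)$, so that $\sum_ip_i=1$. Let $\Lambda=\sum_i1/p_i$ and $m=\lceil b\Lambda n\rceil$.

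\medskip\noindent\emph{The reduction.}
Each vertex $v$ of $G$ independently draws $s$ uniformly random edges of $H$, with repetition. Let $T_v$ be the set of these edges, and let $A_v$ be the set of their ends. Put $V_i=\{v:i\in A_v\}$. Note that $\Pr[v\in V_i]\le2sp_i$.

Next draw $m$ independent \emph{samples}. A sample consists of a variable $i$, chosen with probability $1/(\Lambda p_i)$, and an independent walk of $2\ell$ steps of $P$ from a uniformly random vertex. It is a \emph{link for $i$} if the two ends of the walk are distinct and both lie in $V_i$. A vertex is \emph{overloaded} if more than $L$ links pass through it. If $v$ is overloaded, let $B_v=A_v$. Otherwise let $B_v$ consist of $A_v$ and the variables of all links through $v$.

A label of $v$ is an assignment to $B_v$ that satisfies the constraints in $T_v$. If some vertex has no label, then the input is unsatisfiable and we are done. An edge $uv$ is satisfied if the two labels agree on $B_u\cap B_v$. There are at most $N^{2s+L}$ labels per vertex. A satisfying assignment of the input gives a labelling that satisfies every edge.

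\medskip\noindent\emph{Three likely events.}
A sample is a link with probability at most $\sum_i(2sp_i)^2/(\Lambda p_i)=4s^2/\Lambda$. So the expected number of links is at most $8s^2bn$, and each link visits at most $2\ell+1$ vertices. By Markov's inequality, the following holds with probability at least $0.9$.
\begin{itemize}
\item[(E1)] At most $\delta n/2$ vertices are overloaded.
\end{itemize}

Call a vertex $w$ \emph{reliable} if $\sum_{v\,:\,T_v\subseteq Z}P^\ell(w,v)\le\theta/2$ for every $Z\subseteq E(H)$ with $|Z|\le(1-\eta)|E(H)|$. For fixed $w$ and $Z$, this is a sum of independent terms with mean at most $(1-\eta)^s\le\theta/4$. By Lemma~\ref{lem:walk}(1), $\sum_vP^\ell(w,v)^2\le h^{-4}$. Hoeffding's inequality and a union bound over $Z$ show that $w$ is unreliable with probability at most $2^{h^2}\exp(-\theta^2h^4/8)$. This is at most $\theta/80$ for large $h$. So the following holds with probability at least $0.9$.
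\begin{itemize}
\item[(E2)] At most $\theta n/8$ vertices are unreliable.
\end{itemize}

For $U\subseteq V(G)$ and a variable $i$, join two vertices of $V_i$ if they are the ends of a link for $i$ whose walk stays in $U$. Call the components of this graph on $V_i$ the \emph{$(U,i)$-clusters}. Let $\mathrm{split}_i(U)$ be the sum of $P_U^{2\ell}(v,v')$ over all ordered pairs $v,v'\in V_i$ in different clusters. We claim that the following holds with probability at least $0.9$.
\begin{itemize}
\item[(E3)] For every $U\subseteq V(G)$, we have $\sum_i\mathrm{split}_i(U)/p_i\le32sn/b$.
\end{itemize}
To see this, fix $U$ and the sets $T_v$, and reveal the samples one at a time. Given the samples so far, the next one merges two clusters with probability
\[
\frac1{\Lambda n}\sum_i\frac{\mathrm{split}_i(U)}{p_i},
\]
evaluated for the current clusters. This probability never increases. If the inequality in (E3) fails at the end, then the probability exceeded $32s/(b\Lambda)\ge q$ at every step, where $q=32sn/m$. On the other hand, at most $\sum_i|V_i|\le2sn$ merges ever occur.

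Call a step a success if it merges two clusters, or if the merging probability is already at most $q$. The number of successes stochastically dominates $\mathrm{Bin}(m,q)$, whose mean is $32sn$. When the inequality fails, there are at most $2sn$ successes. By the Chernoff bound this has probability at most $e^{-4sn}$. A union bound over the $2^n$ sets $U$ proves the claim.

Thus (E1), (E2), and (E3) all hold with probability at least $0.7$. Assume from now on that they do.

\medskip\noindent\emph{Soundness.}
Suppose that every assignment violates at least an $\eta$ fraction of the edges of $H$, but that a labelling $(X_v)$ violates at most $\eps|E(G)|$ edges of $G$. The violated edges touch at most $\eps\Delta n=\delta n/2$ vertices. Let $U$ be the set of vertices that are neither touched nor overloaded, and put $Q=P_U^\ell$. By (E1) and Lemma~\ref{lem:walk}(2),
\begin{equation}\label{eq:mass}
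\sum_{w,v}Q(w,v)\ge\theta n.
\end{equation}
Every vertex of a link for $i$ inside $U$ holds a value for $i$, and consecutive vertices agree on it. So $X_v(i)$ is constant on each $(U,i)$-cluster.

For a vertex $w$, a variable $i$, and a value $a$, let $M_a$ be the sum of $Q(w,v)$ over the $v\in V_i$ with $X_v(i)=a$. Let $M=\sum_aM_a$. Define $x_w(i)$ to be a value $a$ that maximises $M_a$, and let $\beta_i(w)=M-\max_aM_a$. Then
\[
\beta_i(w)^2\le\sum_aM_a(M-M_a)=\sum_{\substack{v,v'\in V_i\\X_v(i)\ne X_{v'}(i)}}Q(w,v)Q(w,v').
\]
Since $\sum_wQ(w,v)Q(w,v')=P_U^{2\ell}(v,v')$, summing over $w$ gives $\sum_w\beta_i(w)^2\le\mathrm{split}_i(U)$. By Cauchy--Schwarz and (E3),
\[
\sum_{w,i}\beta_i(w)\le\Big(\sum_{w,i}p_i\Big)^{1/2}\Big(\sum_{w,i}\frac{\beta_i(w)^2}{p_i}\Big)^{1/2}\le n\sqrt{\frac{32s}{b}}\le\frac{\theta n}4.
\]
So the pairs $(w,v)$ for which $X_v$ disagrees with $x_w$ somewhere on $A_v$ contribute at most $\theta n/4$ to the sum in \eqref{eq:mass}.

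For every other pair, $T_v$ is contained in the set $Z_w$ of edges of $H$ satisfied by $x_w$, and $|Z_w|\le(1-\eta)|E(H)|$. Since $Q\le P^\ell$ entrywise, these pairs contribute at most $\theta/2$ for each reliable $w$, and at most $1$ for each unreliable $w$. By (E2), the whole sum is at most $(\frac14+\frac12+\frac18)\theta n$. This contradicts \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that $\CSP{2}(\Gg)$ has a PTAS, and that for some $\Delta$ the subgraphs of maximum degree at most $\Delta$ do not form a hyperfinite class. By Lemma~\ref{lem:peel} they include $(\varphi,K)$-expanders for a fixed $\varphi$ and all $K$.

Let $\eta$ and $\gamma\le1$ be arbitrary, and take $\eps$ and $c$ from Lemma~\ref{lem:route}. For large $h$ and each $H$ on at most $h$ vertices, fix a $(\varphi,h^c)$-expander among these subgraphs, a member of $\Gg$ containing it, and a successful outcome of the random choices. Running the PTAS with accuracy $\eps/3$ then solves $\Gap_\eta(H)$ in time $O(N^{c'h^\gamma})$, where $c'$ does not depend on $h$ or $H$. So $e_\eta(h)=O(h^\gamma)$ for all $\eta$ and $\gamma$, contrary to Hypothesis~\ref{hyp:poly}.

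If $\Gg$ has bounded degree and a PTAS, then the class of all subgraphs of its members is therefore hyperfinite. By Fact~\ref{fact:fragile} that class, and hence $\Gg$, is fractionally-$\tw$-fragile. The converse is the first part of Fact~\ref{fact:fragile}.
\end{proof}

\begin{corollary}\label{cor:np}
Let $\Gg$ have bounded degree. Suppose that, for some $\varphi>0$, a $(\varphi,K)$-expander in $\Gg$ can be constructed from $K$ in time $2^{K^{o(1)}}$. If $\CSP{2}(\Gg)$ has a PTAS, then every problem in \textup{NP} has a randomised algorithm running in time $2^{O(n^\gamma)}$, for every $\gamma>0$.
\end{corollary}

\begin{proof}
The PCP theorem~\cite{ALMSS} reduces an input of length $n$ to an instance of $\Gap_\eta(H)$ with $h=n^{O(1)}$ variables, where $\eta$ and $N$ are constants. Construct a $(\varphi,h^c)$-expander in $\Gg$, apply Lemma~\ref{lem:route} with exponent $\gamma'$, and run the PTAS. This takes time $2^{O(h^{\gamma'})}$, and $\gamma'>0$ is arbitrary.
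\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The remaining graph classes}
Under Hypothesis~\ref{hyp:poly}, Theorems~\ref{thm:degeneracy} and~\ref{thm:bounded} together give a positive answer to~\cite[Question~9.1]{RWZ}, provided that the following purely graph-theoretic question has a positive answer.

\begin{question}
Let $\Gg$ be a monotone class of bounded expansion in which, for every $\Delta$, the graphs of maximum degree at most $\Delta$ form a hyperfinite class. Is $\Gg$ fractionally-$\tw$-fragile?
\end{question}

This is a special case of the question on weak hyperfiniteness in~\cite[Section~9]{RWZ}. A positive answer would imply Dvo\v{r}\'ak's conjecture~\cite{Dvorak} that classes with strongly sublinear separators are fractionally-$\tw$-fragile, which to our knowledge is still open (see~\cite{Munaro}).

\paragraph{Weaker hypotheses}
Lemma~\ref{lem:route} stores up to $h^\gamma$ symbols at each vertex, which is why it needs Hypothesis~\ref{hyp:poly}. Does Hypothesis~\ref{hyp:pih} already exclude a PTAS on every class of 3-regular graphs of unbounded girth?

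\paragraph{General structures}
By Theorem~\ref{thm:main}, a PTAS for a non-pliable class of bounded arity would have to do better than every constant level of sum-of-squares. Can it be excluded under a complexity assumption? The structures in Lemma~\ref{lem:tower} come from $|A|$ rounds of twisting, each of which enlarges the domain enormously, and we do not know how to turn them into an efficient reduction.

\end{document}
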